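\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Subharmonicity of exponential transforms]
{Subharmonicity of exponential transforms\\ by comparison with a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31B05; Secondary 31B15}
\keywords{Exponential transform, Riesz potential, subharmonic function,
Poisson kernel}

\begin{abstract}
We give a short proof of Tkachev's theorem that $(1-E_\rho)^{(n-2)/n}$ is
subharmonic outside the support of a density $0\le\rho\le1$ in $\R^n$,
$n\ge3$, where $E_\rho$ is the exponential transform. The proof covers the
sharp form of the theorem in all dimensions $n\ge2$. It compares $\rho$ with
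the ball whose potential has the same value and gradient at a given point.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. By a \emph{density} we mean a compactly supported measurable
function $\rho\colon\R^n\to[0,1]$ which is not zero almost everywhere. Its
Riesz potential of critical exponent and its \emph{exponential transform} are
defined for $x\notin\supp\rho$ by
\[
V_\rho(x)=\frac{n}{\omega_n}\int\frac{\rho(\zeta)\,d\zeta}{|x-\zeta|^n},
\qquad
E_\rho(x)=\exp\Bigl(-\frac2nV_\rho(x)\Bigr),
\]
where $\omega_n$ is the area of the unit sphere $S^{n-1}$. Transforms of this
kind come from the Markov moment problem on the line \cite{KN} and from
operator theory in the plane \cite{CP}.

Gustafsson and Putinar \cite{GP} studied $E_\rho$ in arbitrary dimension and
proved that $1-E_\rho$ is subharmonic. They asked whether the following
stronger property, known in the plane, holds for $n\ge3$. Tkachev \cite{T1}
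showed that it does.

\begin{thm}[{\cite[Theorem 1.1]{T1}}]\label{thm:E}
For every density $\rho$, the function
\[
\begin{cases}
\ln(1-E_\rho), & n=2,\\[2pt]
\frac1{n-2}(1-E_\rho)^{(n-2)/n}, & n\ge3,
\end{cases}
\]
is subharmonic in $\R^n\setminus\supp\rho$.
\end{thm}

He also found the sharp form of this statement. It involves the \emph{profile
function} $\M_n$, the solution of $\M_n'=1-\M_n^{2/n}$ with $\M_n(0)=0$.
Separating the variables gives
\begin{equation}\label{eq:M}
w=\int_0^{\M_n(w)}\frac{ds}{1-s^{2/n}},
\end{equation}
so $\M_n$ is a smooth map of $(0,\infty)$ onto $(0,1)$ with positive
derivative.

\begin{thm}[{\cite[Theorem 1.2]{T1}}]\label{thm:M}
Put $H=\ln\M_2$ if $n=2$, and $H=\M_n^{(n-2)/n}$ if $n\ge3$. For every
density $\rho$, the function $H(V_\rho)$ is subharmonic in
$\R^n\setminus\supp\rho$. It is harmonic there if $\rho$ is the
characteristic function of a ball.
\end{thm}

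In \cite{T1} both theorems are derived, through an inversion, from a sharp
moment inequality. That inequality is the solution of a variational problem,
which is treated first in a half-space by the bathtub principle and then in
general by splitting and reflection. Three integrals over the extremal ball
are needed, one of which is found by the co-area formula for a family of
non-concentric spheres. The only other proof of the inequality known to us
\cite{T2} follows the same plan for Riesz potentials of other orders, using
hypergeometric functions.

We compare potentials directly. A ball has $n+1$ parameters, just enough to
match the value and the gradient of $V_\rho$ at one point. The single identity
\eqref{eq:key} then shows that the potential of the ball has the smaller
Laplacian, so it suffices to check Theorem~\ref{thm:M} for balls. For this we
need only that the Poisson kernel has total mass one. No variational problem,
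inversion, half-space decomposition or co-area computation is used. The moment
inequality is not used either; it comes out at the end, with all its cases of
equality.

The extremal role of balls is Tkachev's discovery, and the sign argument that
we apply to \eqref{eq:key} is the classical one behind the bathtub principle
\cite[Theorem~1.14]{LL}. Formula \eqref{eq:ball} and the scalar estimate
\eqref{eq:scalar} correspond to Remark~2.5 and Lemma~3.1 of \cite{T1}, and are
reproved below. Our contribution is the comparison by first order contact,
together with the short derivation of \eqref{eq:ball}.

\section{The main inequality}

\subsection{The tangent ball}
We write $B(c,R)$ for the open ball with center $c$ and radius $R$, and $V_B$
for the potential of the characteristic function $\chi_B$ of a ball $B$.
Outside $\supp\rho$ the function $V_\rho$ is positive and smooth, and
differentiation under the integral sign gives
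\begin{equation}\label{eq:der}
\nabla V_\rho(x)=\frac{n^2}{\omega_n}\int
\frac{(\zeta-x)\rho(\zeta)\,d\zeta}{|x-\zeta|^{n+2}},
\qquad
\Delta V_\rho(x)=\frac{2n^2}{\omega_n}\int
\frac{\rho(\zeta)\,d\zeta}{|x-\zeta|^{n+2}}>0.
\end{equation}

\begin{thm}\label{thm:main}
Let $\rho$ be a density, $x_0\notin\supp\rho$ and $\nabla V_\rho(x_0)\ne0$.
Then there is a ball $B$ with $x_0\notin\overline B$ such that
\[
V_\rho(x_0)=V_B(x_0),\qquad
\nabla V_\rho(x_0)=\nabla V_B(x_0),\qquad
\Delta V_\rho(x_0)\ge\Delta V_B(x_0).
\]
The inequality is strict unless $\rho=\chi_B$ almost everywhere.
\end{thm}

\subsection{An auxiliary integral}

\begin{lem}\label{lem:ball}
If $B=B(c,R)$ and $x\notin\overline B$, then
\begin{equation}\label{eq:ball}
\M_n(V_B(x))^{1/n}=\frac{R}{|x-c|}.
\end{equation}
\end{lem}

\begin{proof}
Neither side changes when $x$ and $B$ are translated or dilated together, so
let $c=0$ and $|x|=1>R$. Poisson's formula for the constant function $1$ reads
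\[
\frac1{\omega_n}\int_{S^{n-1}}\frac{1-|y|^2}{|y-\theta|^n}\,d\theta=1,
\qquad |y|<1.
\]
Take $y=rx$ and note that $|rx-\theta|=|x-r\theta|$. In polar coordinates we
get
\[
V_B(x)=\int_0^R\frac{nr^{n-1}}{\omega_n}
\int_{S^{n-1}}\frac{d\theta}{|x-r\theta|^n}\,dr
=\int_0^R\frac{nr^{n-1}\,dr}{1-r^2}
=\int_0^{R^n}\frac{ds}{1-s^{2/n}}.
\]
By \eqref{eq:M} this means that $\M_n(V_B(x))=R^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We may take $x_0=0$. The function $u=\M_n(V_\rho)^{1/n}$ satisfies $0<u(0)<1$
and $\nabla u(0)\ne0$. Let $B=B(c,R)$, where
\[
c=\frac{u(0)\,\nabla u(0)}{|\nabla u(0)|^2},\qquad R=u(0)\,|c|<|c|.
\]
At the origin, $R/|x-c|$ has value $u(0)$ and gradient
$u(0)\,c/|c|^2=\nabla u(0)$. Since $\M_n^{1/n}$ has positive derivative,
\eqref{eq:ball} shows that $W=V_\rho-V_B$ satisfies $W(0)=0$ and
$\nabla W(0)=0$.

Now expand $|\zeta-c|^2-R^2=|\zeta|^2-2c\cdot\zeta+(|c|^2-R^2)$ and apply
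\eqref{eq:der} to $\rho$ and to $\chi_B$. This gives
\begin{multline}\label{eq:key}
\frac{n}{\omega_n}\int
\bigl(\rho(\zeta)-\chi_B(\zeta)\bigr)\bigl(|\zeta-c|^2-R^2\bigr)
\frac{d\zeta}{|\zeta|^{n+2}}\\
=W(0)-\frac2n\,c\cdot\nabla W(0)+\frac{|c|^2-R^2}{2n}\,\Delta W(0).
\end{multline}
As $0\le\rho\le1$, the two factors in parentheses are both nonpositive in $B$
and both nonnegative outside $B$, and the second vanishes only on
$\partial B$. So the left side is nonnegative, and it is positive unless
$\rho=\chi_B$ almost everywhere. The right side is a positive multiple of
$\Delta W(0)$, because its first two terms vanish and $R<|c|$. \qed

\section{Proof of the main results}

We use the chain rule in the following form: if $G$ is smooth on $(0,\infty)$
and $G'>0$, then
\begin{equation}\label{eq:chain}
\frac{\Delta[G(V_\rho)]}{G'(V_\rho)}
=\Delta V_\rho+\frac{G''(V_\rho)}{G'(V_\rho)}\,|\nabla V_\rho|^2 .
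\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
For $B=B(c,R)$, Lemma~\ref{lem:ball} shows that $H(V_B)$ equals
$2\ln(R/|x-c|)$ if $n=2$, and $(R/|x-c|)^{n-2}$ if $n\ge3$. Hence it is
harmonic outside $\overline B$.

Let $\rho$ be any density and $x_0\notin\supp\rho$. Since $H'>0$, we may apply
\eqref{eq:chain} with $G=H$. If $\nabla V_\rho(x_0)=0$, then
$\Delta[H(V_\rho)](x_0)>0$ by \eqref{eq:der}. Otherwise take the ball $B$ of
Theorem~\ref{thm:main}. At $x_0$, both the denominator on the left of
\eqref{eq:chain} and the last term on the right are the same for $V_\rho$ and
for $V_B$. Therefore
\[
\Delta[H(V_\rho)](x_0)\ge\Delta[H(V_B)](x_0)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For $n=2$ we have $\M_2(w)=1-e^{-w}$, so $\ln(1-E_\rho)=H(V_\rho)$ and
Theorem~\ref{thm:M} applies.

For $n\ge3$ put $a=2/n$, $\gamma=1-a$ and $G(w)=(1-e^{-aw})^\gamma$, so that
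$G(V_\rho)=(1-E_\rho)^{(n-2)/n}$. By \eqref{eq:chain} and
Theorem~\ref{thm:M}, it is enough to show that $G''/G'\ge H''/H'$. Writing
$m=\M_n(w)$, we have $G'=a\gamma e^{-aw}(1-e^{-aw})^{-a}>0$ and
$H'=\gamma(m^{-a}-1)$, whence
\begin{equation}\label{eq:log}
\frac{G''}{G'}=-a\Bigl(1+\frac{a}{e^{aw}-1}\Bigr),
\qquad
\frac{H''}{H'}=-\frac am .
\end{equation}
Thus we need $a/(e^{aw}-1)\le(1-m)/m$, that is,
\begin{equation}\label{eq:scalar}
e^{aw}\ge\frac{1-\gamma m}{1-m}.
\end{equation}
The convex function $s^{-\gamma}$ lies above its tangent $1+\gamma(1-s)$, so
$1-s^a=1-s\cdot s^{-\gamma}\le(1-s)(1-\gamma s)$ for $0<s<1$. By
\eqref{eq:M},
\[
aw=\int_0^m\frac{a\,ds}{1-s^a}
\ge\int_0^m\frac{a\,ds}{(1-s)(1-\gamma s)}
=\ln\frac{1-\gamma m}{1-m},
\]
which is \eqref{eq:scalar}.
\end{proof}

\section{Final remark}

The moment inequality on which the original proof rests
\cite[Corollary~2.3]{T1} now follows, and balls are its only extremals.

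\begin{cor}
If $\rho$ is a density and $0\notin\supp\rho$, then
\[
\biggl|\frac n{\omega_n}\int
\frac{\zeta\,\rho(\zeta)\,d\zeta}{|\zeta|^{n+2}}\biggr|^2
\le\M_n(V_\rho(0))\cdot
\frac n{\omega_n}\int\frac{\rho(\zeta)\,d\zeta}{|\zeta|^{n+2}}.
\]
Equality holds if and only if $\rho$ agrees almost everywhere with the
characteristic function of a ball.
\end{cor}

\begin{proof}
The formula $H''/H'=-2/(n\M_n)$ from \eqref{eq:log} also holds for $n=2$. By
\eqref{eq:der} and \eqref{eq:chain}, the right side minus the left side is
therefore a positive multiple of $\Delta[H(V_\rho)](0)$. By
Theorem~\ref{thm:M} this number is nonnegative, and it vanishes for balls. The
proof of that theorem and the last assertion of Theorem~\ref{thm:main} show
that it is positive in all other cases.
\end{proof}

In particular, the second assertion of Theorem~\ref{thm:M} has a converse: if
$\Delta[H(V_\rho)]$ vanishes at a single point outside $\supp\rho$, then
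$\rho=\chi_B$ almost everywhere for some ball $B$.

\end{document}
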